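\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\L{\Lambda}
\renewcommand\O{\mathscr{O}}
\renewcommand\H{\mathrm{H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bC{\mathbb{C}}
\newcommand\bG{\mathbb{G}}
\newcommand\bL{\mathbb{L}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fZ{\mathfrak{Z}}
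\newcommand\fa{\mathfrak{a}}
\newcommand\m{\mathfrak{m}}
\newcommand\sA{\mathscr{A}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sI{\mathscr{I}}
\newcommand\sJ{\mathscr{J}}
\newcommand\sS{\mathscr{S}}
\newcommand\sT{\mathscr{T}}
\newcommand\oR{\mathbf{R}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\shom{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a formal Artin stack over a proper good moduli space to be algebraisable. We deduce that in characteristic $0$, polarised Artin stacks with projective good moduli spaces and generically finite stabilisers are parametrised by a derived Artin $2$-stack. No presentation as a global quotient is chosen, or assumed to exist.
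\end{abstract}

\title{Algebraisation and derived moduli of Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The infinitesimal deformations of an Artin stack are governed by its cotangent complex (\cite{Ols}, \cite{Aok}), and in \cite{Pri1} Pridham extended the resulting $2$-groupoid to a derived deformation functor. The purpose of this paper is to show that for a large class of stacks, such functors are the formal neighbourhoods of points in an algebraic moduli stack.

The main difficulty in applying the representability theorems of \cite{Lur}, \cite{Pri2} and \cite{Pri3} is effectivity: a compatible system of deformations over the quotients of a complete local ring must come from a stack over that ring. Earlier results obtain this from a faithful vector bundle which deforms with the stack. In the moduli problems of Abramovich--Hassett \cite{AH} and Bragg--Olsson--Webb \cite{BOW}, stabilisers are finite and the bundle is part of the data. Alexeev and Brion \cite{AB} fix a reductive group. Alper, Hall and Rydh \cite{AHR2} treat quotient stacks with affine good moduli space, on which vector bundles are unobstructed. When the good moduli space is projective, a faithful bundle need not exist, and a given one need not deform. We show that none is needed.

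\begin{theorem*}[Corollary \ref{polarised}]
Over a field of characteristic $0$, consider Artin stacks $\cX$ of finite type with affine diagonal, having finite stabilisers at their associated points and a projective good moduli space $Y$. Pairs consisting of such a stack and an ample line bundle on $Y$ are parametrised by a derived Artin $2$-stack, locally almost of finite presentation, with tangent complex $\oR\Hom(\bL_{\cX/B\bG_m},\O_{\cX})[1]$.
\end{theorem*}

The stacks may be singular, reducible or non-reduced, with arbitrary reductive stabilisers at closed points. Stacks with infinite generic stabilisers are also covered once a suitable coherent sheaf is added to the data. Without such a sheaf the statement fails for them, even when $\H^2(Y,\O_Y)=0$ (\S\ref{examples}).

Section \ref{formalsn} reviews good moduli spaces and describes formal stacks in terms of charts. Section \ref{gluesn} gives two ways to propagate algebraisability. The first uses deformation theory to pass from a substack containing the closed orbits to the whole stack. The second glues a formal neighbourhood of a closed subset to an algebraic model of its complement. This follows the strategy of Artin's work on modifications \cite{Art}, using techniques of Moret-Bailly \cite{MB} and Hall--Rydh \cite{HR2}.

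In Section \ref{existsn} these are combined to prove the existence theorem (Theorem \ref{main}), which characterises algebraisable formal stacks in every characteristic. The idea is that although there may be no global faithful bundle, the conormal sheaf of each stratum is a substitute for one at the generic point of that stratum. As one consequence, if a stack is birational to its good moduli space, then its formal deformations are effective whenever the induced deformations of that space are; this includes mixed characteristic (Corollary \ref{flat}).

The moduli stacks are constructed in Section \ref{modulisn}, where we work only in characteristic $0$. We also obtain algebraic versal deformations (Corollary \ref{versal}).

\tableofcontents

\section{Formal stacks}\label{formalsn}

Except for the moduli stacks of Section \ref{modulisn}, all stacks are Artin stacks with affine diagonal. Throughout Sections \ref{formalsn}--\ref{existsn}, $(\L,\mu)$ is a complete Noetherian local ring and $Y$ is a proper algebraic space over $\L$. We write $\L_n=\L/\mu^{n+1}$ and $Y_n=Y\ten\L_n$.

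\subsection{Good morphisms}

\begin{definition}
A morphism $\pi:\cX\to T$ to a Noetherian algebraic space is \emph{good} if it is of finite type, $\pi_*$ is exact on quasi-coherent sheaves, and $\pi_*\O_{\cX}$ is coherent. It is a \emph{good moduli space} if moreover $\pi_*\O_{\cX}=\O_T$.

A stack is \emph{fundamental} if it has the form $[\Spec C/\GL_r]$. A coherent sheaf $\sF$ is \emph{faithful} if the stabiliser $G_x$ of every geometric point $x$ acts faithfully on the fibre $\sF(x)$.
\end{definition}

We use the following facts from \cite{Alp} freely. Goodness is stable under base change and under composition with finite morphisms, and is fpqc local on $T$. If $\pi$ is good then it is closed, and $\pi_*$ preserves coherence and commutes with all base change. Each fibre of a good moduli space has a unique closed point, whose stabiliser is linearly reductive. A representable good moduli space morphism is an isomorphism.

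A Noetherian stack $\cX$ is \emph{coherently complete} along a closed substack $\cZ$ if coherent sheaves on $\cX$ are equivalent to compatible systems of coherent sheaves on the infinitesimal neighbourhoods $\cZ^{(n)}$.

\begin{theorem}\label{ahr}\
\begin{enumerate}
\item If $\cX\to T$ is good, then $\cX$ is fundamental \'etale locally on $T$.
\item Let $\cX$ be good over an affine scheme, and let $\cZ$ be a fundamental closed substack with ideal $\sJ$. If $\Gamma(\cX,\O)$ is $\Gamma(\cX,\sJ)$-adically complete, then $\cX$ is coherently complete along $\cZ$.
\item Let $\cZ^{(0)}\subset\cZ^{(1)}\subset\ldots$ be Noetherian stacks, with $\cZ^{(n)}$ the $n$th neighbourhood of $\cZ^{(0)}$ in each later term. Suppose that $\cZ^{(0)}$ is fundamental and good over an affine scheme. Then these are the neighbourhoods of $\cZ^{(0)}$ in a fundamental stack $\cX$, coherently complete along $\cZ^{(0)}$, with good moduli space $\Spec\varprojlim_n\Gamma(\cZ^{(n)},\O)$.
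\item If $\cX$ is coherently complete along $\cZ$, then $\Map(\cX,\cW)\simeq\varprojlim_n\Map(\cZ^{(n)},\cW)$ for every Noetherian stack $\cW$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1)--(3) are \cite[Theorems 6.1, 1.6 and 1.10]{AHR2}, with \cite[Theorem A.1]{AHR1} giving finite type in (3). Part (4) is Tannaka duality \cite{HR1}, in the form of \cite[\S1.7]{AHR2}.
\end{proof}

\begin{lemma}\label{affine}
Let $B$ be a Noetherian ring, complete along an ideal $\fa$. Every compatible system of good stacks $\cX_n$ over $B/\fa^{n+1}$, with $\cX_0$ fundamental, comes from a good fundamental stack over $B$. Among good stacks this is unique up to a contractible choice, and it is coherently complete along $\cX_0$.
\end{lemma}
\begin{proof}
Take $\cX$ as in Theorem \ref{ahr}(3). The ring $\varprojlim\Gamma(\cX_n,\O)$ is finite over $B$, so $\cX$ is good over $B$. The ideal $\sJ$ of $\cX_0$ satisfies $\sJ=\fa\O+\sJ^2$, so equals $\fa\O$ by coherent completeness. Uniqueness follows from parts (2) and (4).
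\end{proof}

\subsection{Charts}

\begin{definition}
A \emph{formal stack} $\fX$ over $Y$ is a system of good morphisms $\pi:\cX_n\to Y_n$, with isomorphisms $\cX_{n+1}\by_{Y_{n+1}}Y_n\cong\cX_n$. It is \emph{algebraisable} if it is isomorphic to the completion $\hat{\cX}=\{\cX\by_YY_n\}_n$ of a good stack $\cX$ over $Y$.

A \emph{chart} is an affine scheme $V=\Spec A$, \'etale over $Y$, for which $\cX_0\by_YV$ is fundamental. We write $\hat V$ for the spectrum of the $\mu$-adic completion of $A$, and $\fX_V$ for the good stack over $\hat V$ given by Lemma \ref{affine}.
\end{definition}

Charts form a covering sieve in the affine \'etale site of $Y$. The schemes $\hat V$ are quasi-excellent by a theorem of Gabber \cite{KS}. Hence the maps $\hat V\to Y$ are regular, as are the maps $\hat V_2\to\hat V_1$ induced by morphisms of charts. The former are jointly surjective, since every point of $Y$ specialises to $Y_0$.

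By Lemma \ref{affine}, a formal stack amounts to a family of good stacks $\fX_V$, compatible with pullback along the maps $\hat V_2\to\hat V_1$. We may restrict $V$ to any smaller covering sieve. We define coherent sheaves on $\fX$, closed formal substacks of $\fX$ and finite morphisms to $\fX$ as compatible families in the same way. For a coherent sheaf $\sF$, the sheaves $\pi_*\sF_V$ come from a unique coherent sheaf $\pi_*\sF$ on $Y$, by Grothendieck's existence theorem. The \emph{support} of $\fX$ is the support of $\pi_*\O_{\fX}$. We say that a statement holds \emph{over} an open subspace $U\subset Y$ if it holds on every $\fX_V\by_YU$.

\begin{lemma}\label{opens}
A family of open subsets of the schemes $\hat V$ which is compatible with pullback is the preimage of an open subspace of $Y$.
\end{lemma}
\begin{proof}
The radical ideals of the complements are compatible, because the transition maps are regular. Now apply Grothendieck's existence theorem.
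\end{proof}

\begin{lemma}\label{gaga}
Let $\cX$ be good over $Y$.
\begin{enumerate}
\item If $P$ is a bounded above complex on $\cX$ with coherent cohomology, and $\sF$ is coherent, then $\oR\Hom(P,\sF)\simeq\holim_n\oR\Hom(P,\sF/\mu^n\sF)$.
\item Coherent sheaves on $\cX$ and on $\hat{\cX}$ are equivalent. Consequently, completion is fully faithful on good stacks over $Y$.
\item There is a faithful coherent sheaf on $\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an affine \'etale cover $V\to Y$ with $\cX\by_YV$ fundamental. Vector bundles on this stack are projective, and generate. Thus $\oR\pi_*\oR\shom(P,\sF)$ is represented on $V$ by a bounded below complex of finite modules, whose reduction modulo $\mu^n$ computes the same object for $\sF/\mu^n\sF$. Part (1) now follows from the theorem on formal functions for its cohomology sheaves on $Y$.

The map $e:\cX\by_YV\to\cX$ is affine. For a vector bundle $\sE$ on its source, $e^*e_*\sE\to\sE$ is therefore surjective, so $e^*\sG\to\sE$ is surjective for some coherent $\sG\subset e_*\sE$. Taking $\sE$ faithful proves (3).

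Given a coherent sheaf $\sF$ on $\hat{\cX}$, choose $\sE$ so that $\sF_V$ is a quotient of the pullback of $\sE$. Then $\sG\ten\pi^*\pi_*\shom(\sG,\sF)\to\sF$ is surjective, and its source comes from $\cX$. Repeating this for the kernel and using (1), we see that $\sF$ comes from $\cX$. The last statement of (2) follows from Theorem \ref{ahr}(4).
\end{proof}

\section{Thickenings and gluing}\label{gluesn}

\subsection{Thickenings}

We recall how square-zero extensions are obtained from the cotangent complex. For a stack $\cZ$ over $Y$ and a quasi-coherent sheaf $J$, a map $\eta:\bL_{\cZ/Y}\to J[1]$ defines a retraction $d_{\eta}$ of $\cZ\to\Spec(\O_{\cZ}\oplus J[1])$. The pushout of $d_0$ and $d_{\eta}$ in derived Artin stacks \cite[\S5.6]{Lur} is a square-zero extension $\cZ_{\eta}$ of $\cZ$ by $J$. Conversely, an extension $\cZ'$ gives a map $\eta:\bL_{\cZ/Y}\to\bL_{\cZ/\cZ'}\to J[1]$ and a morphism $\cZ_{\eta}\to\cZ'$, which is an isomorphism because it is so smooth locally. Both constructions are functorial in $(\cZ,J)$.

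\begin{lemma}\label{sqzero}
Let $\fZ\subset\fZ'$ be a closed formal substack with square-zero ideal. If $\fZ$ is algebraisable, then so is $\fZ'$.
\end{lemma}
\begin{proof}
Write $\fZ=\hat{\cZ}$. By Lemma \ref{gaga}, the ideal is the completion of a coherent sheaf $J$ on $\cZ$. The ideal $J_n$ of $\cZ_n$ in $\cZ'_n$ is a quotient of $J/\mu^{n+1}J$, and these two towers are pro-isomorphic by the Artin--Rees lemma. The extensions $\cZ'_n$ give compatible maps
$$
\bL_{\cZ/Y}\to\bL_{\cZ_n/Y}\to J_n[1].
$$
By Lemma \ref{gaga}(1), this compatible system lifts to a map $\eta:\bL_{\cZ/Y}\to J[1]$. The stack $\cZ_{\eta}$ is good over $Y$, being a square-zero extension of a good stack by a coherent sheaf.

Functoriality gives compatible morphisms $\cZ'_n\to\cZ_{\eta}$, which extend $\cZ_n\subset\cZ$ and induce $J\to J_n$ on ideals. They are therefore closed immersions, with ideals $\mu^{n+1}\O+\ker(J\to J_n)$. For $N\gg n$ we have $\ker(J\to J_N)\subset\mu^{n+1}J$. Hence $\cZ'_n=\cZ'_N\ten\L_n\to\cZ_{\eta}\ten\L_n$ is an isomorphism.
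\end{proof}

In the next result, the ideal itself need not be nilpotent.

\begin{proposition}\label{thicken}
Let $\fZ\subset\fX$ be a closed formal substack with the same support as $\fX$. If $\fZ$ is algebraisable, then so is $\fX$.
\end{proposition}
\begin{proof}
Let $\sJ$ be the ideal of $\fZ$, so $\pi_*\sJ$ is nilpotent. On a chart, $\bigoplus_m\Gamma(\fX_V,\sJ^m)$ is the ring of functions on a Noetherian cohomologically affine stack, so is Noetherian. It is thus generated over its degree $0$ part by finitely many nilpotent elements. Hence $\pi_*\sJ^m=0$ for $m\gg0$.

By Lemma \ref{sqzero}, the substack defined by $\sJ^{m+1}$ has an algebraisation $\cZ^{(m)}$. By Lemma \ref{gaga}(2), $\cZ^{(m)}$ is the $m$th neighbourhood of $\cZ=\cZ^{(0)}$ in each later term. For a chart $V$ with $\cZ\by_YV$ fundamental, apply Theorem \ref{ahr}(3) to the stacks $\cZ^{(m)}\by_YV$. We get a stack $\cX(V)$ with ring of functions
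$$
\varprojlim_m\Gamma(V,\pi_*\O_{\fX}/\pi_*\sJ^{m})=\Gamma(V,\pi_*\O_{\fX}),
$$
so $\cX(V)$ is good over $V$.

Since $\pi_*\sJ$ is nilpotent, Theorem \ref{ahr}(2) shows that $\cX(V)\by_VT$ is coherently complete along $\cZ\by_YT$ for every Noetherian affine $V$-scheme $T$. Likewise, $\fX_V$ is coherently complete along $\fZ_V$. Theorem \ref{ahr}(4) then gives isomorphisms
$$
\cX(V_1)\by_{V_1}V_2\cong\cX(V_2),\qquad \cX(V)\by_V\hat V\cong\fX_V,
$$
determined up to contractible choice by their restrictions to the neighbourhoods of $\cZ$. The first set glues the stacks $\cX(V)$ to a good stack over $Y$, and the second identifies its completion with $\fX$.
\end{proof}

\subsection{Formal gluing}

The next lemma adapts to stacks the argument used for algebraic spaces in \cite{MB} and \cite{HR2}. Formal gluing of stacks is also considered in \cite[Appendix A]{HHIS}.

\begin{lemma}\label{glue}
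Let $V=\Spec A$ be quasi-excellent, with $V'$ the spectrum of the completion of $A$ along an ideal $\fa$. Let $U\subset V$ and $U'\subset V'$ be the complements of the zero loci of $\fa$.
\begin{enumerate}
\item The functor sending a stack $\cX$ of finite type over $V$ to the stacks $\cX\by_VV'$ and $\cX\by_VU$, with their identification over $U'$, is fully faithful.
\item Its essential image contains every triple $(\cX',\cW,\theta)$, where $\cX'$ is fundamental and of finite type over $V'$, $\cW$ is of finite type over $U$, and $\theta$ is an isomorphism between them over $U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because morphisms to a stack with affine diagonal glue along flat Mayer--Vietoris squares \cite[Theorem B(3)]{HR2}.

For (2), let $V'_n$ and $U'_n$ be the $n$-fold fibre powers of $V'$ and $U'$ over $V$. Let $\cX'_{n,i}$ be the pullback of $\cX'$ along the $i$th projection $V'_n\to V'$. The map $\cX'_{n,i}\to\cX'$ is flat, is an isomorphism modulo every power of $\fa$, and has a diagonal section. By \cite[Corollary 2.5.1]{MB} (see also \cite[\S3]{HR2}), this section and the open substack over $U'_n$ form a Tor-independent Mayer--Vietoris square.

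Quasi-coherent complexes glue along such a square, by \cite[Proposition 5.6]{Bha} applied smooth locally. If both pieces are flat sheaves, then so is the glued complex $M$. Indeed, a top cohomology sheaf in positive degree would be $\fa$-power torsion, so would be visible on $\cX'$. For a sheaf $N$, we see that $N\ten^{\mathbf{L}}M$ has no negative cohomology by treating the local cohomology of $N$ and its restriction to $U'_n$ separately. Thus flat sheaves and their sections glue. So do vector bundles, which are the dualisable flat sheaves.

A map to $\cX'=[\Spec C/\GL_r]$ consists of a vector bundle and an equivariant homomorphism from $C$ to the functions on its frame bundle. Such maps therefore glue as well, and
$$
\Map_{V'_n}(\cX'_{n,i},\cX'_{n,j})\simeq\Map_{V'}(\cX',\cX')\by_{\Map_{U'}(\cW_{U'},\cW_{U'})}\Map_{U'_n}(\cW_{U'_n},\cW_{U'_n}),
$$
compatibly with composition and with change of $n$. The pairs of identity maps now define a descent datum on $\cX'\sqcup\cW$ for the cover $V'\sqcup U\to V$.

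The map $V'\to V$ is regular, so by \cite{Pop} it is a cofiltered limit of smooth affine $V$-schemes $V_{\lambda}$. A descent datum for finitely presented stacks involves only fibre powers of order at most $4$, so ours comes from a descent datum for some $V_{\lambda}\sqcup U\to V$. This is a smooth cover, so the datum is effective.
\end{proof}

\subsection{Generically faithful sheaves}\label{framesn}

\begin{definition}
Let $H$ be a finite group. A coherent sheaf $\sF$ on a good stack has \emph{type} $(r,H)$ if
\begin{enumerate}
\item $\sF$ is locally free of rank $r$,
\item $\pi^*\pi_*\bigwedge^r\sF\to\bigwedge^r\sF$ is surjective, and
\item the kernel of the action of the inertia on $\sF$ is finite \'etale, with geometric fibres isomorphic to $H$.
\end{enumerate}
\end{definition}

If (1) and (3) hold, then $\sF\oplus\sF^{\vee}$ has type $(2r,H)$. The three conditions are fpqc local on the base, and spread out from a local ring of the base to a neighbourhood. The largest open set over which they hold therefore commutes with flat base change. Lemma \ref{opens} then gives the following.

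\begin{lemma}\label{spread}
Let $\sF$ be a coherent sheaf on a formal stack. If $\sF_V$ has type $(r,H)$ over the local ring of one point of one $\hat V$, then $\sF$ has type $(r,H)$ over a neighbourhood of the image of that point in $Y$.
\end{lemma}

Suppose that a sheaf $\sF$ on $\fX$ has type $(r,H)$ over $U\subset Y$. Then
$$
\sA:=\bigoplus_{d\ge0}\pi_*\Symm^d(\sF^{\oplus r})
$$
is a quasi-coherent algebra on $Y$, with an action of $\GL_r$. The determinant defines a map $\pi_*\bigwedge^r\sF\to\sA$. Let $P\subset\Spec\sA|_U$ be the locus where its image generates the unit ideal, and set
$$
\cW:=[P/\GL_r].
$$
On a chart, $\Spec\Symm(\sF_V^{\oplus r})$ has good moduli space $(\Spec\sA)\by_Y\hat V$. By condition (2), the preimage of $P$ is the frame bundle of $\sF_V$ over $U$. Thus $P\by_Y\hat V$ is the good moduli space of this frame bundle, and by descent $P$ is affine and of finite type over $U$. We obtain compatible maps
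\begin{equation}\label{frame}
\fX_V\by_YU\to\cW\by_Y\hat V.
\end{equation}
If $H=1$, then the frame bundle is an algebraic space, so these maps are isomorphisms.

\begin{proposition}\label{modify}
Let $D\subset Y$ be a closed subspace with ideal $\fa$, infinitesimal neighbourhoods $D_m$ and complement $U$. Suppose that every $\fX\by_YD_m$ is algebraisable, and that some coherent sheaf $\sF$ on $\fX$ has type $(r,1)$ over $U$. Then $\fX$ is algebraisable.
\end{proposition}
\begin{proof}
By Lemma \ref{gaga}(2), the algebraisations form a compatible system of good stacks $\cD_m$ over $D_m$, carrying compatible algebraisations of the restrictions of $\sF$. Restrict to charts $V=\Spec A$ for which $\cD_0\by_YV$ is fundamental. Write $V'$ and $\tilde V$ for the spectra of the $\fa$-adic and $(\fa+\mu)$-adic completions of $A$, so we have flat maps
$$
V'\longleftarrow\tilde V\longrightarrow\hat V.
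$$
Lemma \ref{affine}, applied to the stacks $\cD_m\by_YV$, gives a good fundamental stack $\cX'_V$ over $V'$ with a coherent sheaf $\sF'_V$, compatibly in $V$. The pairs $(\cX'_V,\sF'_V)$ and $(\fX_V,\sF_V)$ agree modulo all powers of $\fa+\mu$, so their pullbacks to $\tilde V$ are canonically isomorphic.

We claim that $\sF'_V$ has type $(r,1)$ over $U\by_YV'$. Let $E_V\subset V'$ be the closure of the closed subset of $U\by_YV'$ over which this fails. Taking closures of constructible sets commutes with flat pullback. Hence the sets $E_V\cap(D\by_YV)$ descend to a closed subset $E\subset D$, and $E_V$ has empty preimage in $\tilde V$. The latter implies that $E$ does not meet $Y_0$. Since $Y$ is proper, $E$ is empty. As $\fa$ lies in the Jacobson radical of $\O(V')$, each $E_V$ is empty, which proves the claim.

Next, the algebra $\pi_*\Symm((\sF'_V)^{\oplus r})$ is the pullback of $\sA$ to $V'$, since in each degree we have two finite modules which agree modulo all powers of $\fa$. The same holds for the determinant. The construction of \eqref{frame} therefore gives isomorphisms
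$$
\theta_V:\cX'_V\by_YU\to\cW\by_YV',
$$
which agree with \eqref{frame} over $\tilde V$.

By Lemma \ref{glue}(2), the triple $(\cX'_V,\cW\by_YV,\theta_V)$ comes from a stack over $V$. By Lemma \ref{glue}(1), these stacks glue to a stack $\cX$ over $Y$, which is good by fpqc descent. Finally, $\tilde V$ is the $\fa$-adic completion of $\hat V$. The stacks $\cX\by_Y\hat V$ and $\fX_V$ are compatibly identified over $\tilde V$ and over $U\by_Y\hat V$. Applying Lemma \ref{glue}(1) to $\hat V$ identifies them over $\hat V$, naturally in $V$.
\end{proof}

\section{The existence theorem}\label{existsn}

\subsection{Finite gerbes}

\begin{proposition}\label{finite}
Suppose that $\Q\subset\L$ and that $Y$ is reduced, and let $\xi$ be a generic point of $Y$. Let $\fZ$ be a formal stack with every $\fZ_V$ reduced. If some coherent sheaf $\sF$ has type $(r,H)$ over a neighbourhood of $\xi$, then there is a coherent sheaf on $\fZ$ which is locally free and faithful over a neighbourhood of $\xi$.
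\end{proposition}
\begin{proof}
Take the neighbourhood $U$ to be affine and integral. We will twice use the fact that the normalisation of a Nagata scheme in a reduced scheme of finite type over it is finite \cite[Tag 03GR]{Sta}. Normalisation commutes with smooth base change \cite[Tag 03GV]{Sta}, so makes sense for stacks, and by \cite{Pop} it commutes with regular base change.

\emph{Step 1: reduction to a central kernel.} Let $K$ be the kernel of the inertia on $\sF$ over $U$. The normalisations of the stacks $\fZ_V$ in the finite \'etale covers $\mathrm{Isom}(H,K)\to\fZ_V\by_YU$ define a finite morphism $\nu:\fZ'\to\fZ$. Over $U$, the stabilisers of $\fZ'$ are the centralisers of $K$, so the kernel of the inertia on $\nu^*\sF$ is the constant central subgroup $C=Z(H)$.

Suppose that $\sE$ is a coherent sheaf on $\fZ'$ which is locally free and faithful over $U$. Then the same is true of $\nu_*(\sE\oplus\O)$. Indeed, an automorphism acting trivially on a fibre of this sheaf fixes every point in the fibre of $\nu$, and acts trivially on $\sE$ there. We may therefore replace $\fZ$ by $\fZ'$. The frame bundle of $\sF_V$ over $U$ then has constant inertia $C$, so is a gerbe over its good moduli space. Thus the maps \eqref{frame} form a compatible family of gerbes banded by $C$.

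\emph{Step 2: algebraising the gerbe.} Let $q:\cW\to Y$ be the structure map, and consider the complex $F=\oR q_*C$ of torsion \'etale sheaves. We have
$$
\oR\Gamma(\cW\by_Y\hat V,C)\simeq\oR\Gamma(\hat V,F)\simeq\oR\Gamma(V\by_YY_0,F).
$$
The first equivalence is smooth base change for the simplicial scheme $P\by\GL_r^{\bullet}$, extended to the regular map $\hat V\to Y$ by \cite{Pop}. It uses that $|C|$ is invertible. The second is the affine analogue of proper base change \cite{Gab}. Taking the limit over charts and applying proper base change to $Y$ gives
$$
\holim_V\oR\Gamma(\cW\by_Y\hat V,C)\simeq\oR\Gamma(Y_0,F)\simeq\oR\Gamma(Y,F)=\oR\Gamma(\cW,C).
$$
The truncation $\tau^{\le2}$ of these complexes describes the $2$-groupoids of $C$-gerbes. There is thus a $C$-gerbe $\cW'\to\cW$ with compatible isomorphisms $\fZ_V\by_YU\cong\cW'\by_Y\hat V$.

By descent, $\cW'$ is good over $U$. After shrinking $U$, it becomes fundamental over a finite \'etale cover of $U$. Pushing forward from this cover gives a faithful vector bundle $\sE$ on $\cW'$.

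\emph{Step 3: extending the bundle.} Let $\sS=\Symm\sE$. This is finite over $\sS^C$, which is generated by finitely many graded pieces $\sS^C_d$, with $d>0$. These descend to $\cW=[P/\GL_r]$. Since $P$ is affine and $\Q\subset\L$, each $\sS_d^C$ is a quotient of a finite sum $\sT_d$ of sheaves of the form $\sF^{\ten a}\ten(\sF^{\vee})^{\ten b}$, where $\sF$ is identified with the tautological bundle. The same expression defines $\sT_d$ as a coherent sheaf on all of $\fZ$.

Writing $j$ for the inclusion $\fZ_V\by_YU\to\fZ_V$, we obtain maps of graded algebras $\Symm(\bigoplus_d\sT_d)\to j_*\sS$, with $\sT_d$ in degree $d$. The integral closure of the image is graded, is finite over the source, and is compatible with change of chart. Over $U$ it equals $\sS$. Its degree $1$ part is therefore a coherent sheaf on $\fZ$ which agrees with $\sE$ over $U$.
\end{proof}

\subsection{The criterion}

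\begin{definition}
A \emph{polystable point} of $\fX$ is a closed point $x$ of a geometric fibre of some $\fX_V\to\hat V$. Let $N_x$ be the conormal sheaf of $BG_x$ in that fibre, regarded as a representation of $G_x$. For a coherent sheaf $\sF$ on $\fX$, define
$$
K_x(\sF):=\ker\bigl(G_x\to\GL(N_x\oplus\sF(x))\bigr).
$$
\end{definition}

Note that $x$ need not lie over the closed point of $\L$. Replacing $Y$ by $\Spec\pi_*\O_{\fX}$ changes $N_x$ only by a trivial summand, so does not affect $K_x(\sF)$.

\begin{theorem}\label{main}
For a formal stack $\fX$ over $Y$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\fX$ is algebraisable;
\item[(b)] there is a coherent sheaf $\sF$ on $\fX$ with $K_x(\sF)=1$ for every polystable point $x$.
\end{enumerate}
If $\Q\subset\L$, they are also equivalent to:
\begin{enumerate}
\item[(c)] there is a coherent sheaf $\sF$ on $\fX$ such that for every polystable point $x$, the group $K_x(\sF)$ contains no non-trivial torus which is normal in $G_x$.
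\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{gaga}(3) shows that (a) implies (b), and clearly (b) implies (c). Now assume (b), or assume (c) with $\Q\subset\L$. We may suppose that $\pi_*\O_{\fX}=\O_Y$. We will show that every closed formal substack $\fX'\subset\fX$ is algebraisable, by Noetherian induction on its support $\Sigma$. Give $\Sigma$ the reduced structure, and assume it non-empty.

For each generic point $\eta$ of the reduced scheme $\Sigma\by_Y\hat V$, let $\cG_{\eta}$ be the reduced closed point of the fibre of $\fX_V$ over $\eta$. It lies in $\fX'_V$. Its ring of functions is a quotient of $k(\eta)$, so it is a gerbe over $\eta$. Let $\fZ_V\subset\fX'_V$ be the schematic image of $\coprod_{\eta}\cG_{\eta}$. This stack is reduced, and its fibre over $\eta$ is $\cG_{\eta}$.

These substacks are compatible with morphisms $V_2\to V_1$ of charts. Indeed, by flatness the pullback of $\fZ_{V_1}$ is the schematic image of the gerbes $\cG_{\eta}\by_{\hat V_1}\hat V_2$. These lie over the regular schemes $\eta\by_{\hat V_1}\hat V_2$, so their generic fibres are schematically dense. Those generic fibres are precisely the gerbes used to define $\fZ_{V_2}$. We therefore have a closed formal substack $\fZ\subset\fX'$ with $\pi_*\O_{\fZ}=\O_{\Sigma}$. By Proposition \ref{thicken}, it suffices to algebraise $\fZ$, which we now regard as a formal stack over $\Sigma$.

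Let $\sI$ be the ideal of $\fZ$ in the original stack $\fX$, and let $\omega$ be the conormal sheaf of the identity section of the inertia of $\fZ$. Consider the coherent sheaf
$$
\sG:=\sF|_{\fZ}\oplus\sI/\sI^2\oplus\omega
$$
on $\fZ$. Fix one of the points $\eta$, with image $\xi\in\Sigma$, and let $x$ be the polystable point over a geometric point at $\eta$. The sheaf $\sG$ is locally free on $\cG_{\eta}$. The representation $\sG(x)$ surjects onto $\sF(x)\oplus N_x\oplus\mathrm{Lie}(G_x)^{\vee}$, so its kernel $H$ lies in $K_x(\sF)$.

In case (b), we have $H=1$. In case (c), $H$ centralises the reductive group $G_x^0$. Hence $H^0$ is a torus which is normal in $G_x$, so is trivial, and $H$ is finite. In either case, Lemma \ref{spread} shows that $\sG\oplus\sG^{\vee}$ has type $(r,H)$ over a neighbourhood of $\xi$, for some $r$.

Applying Proposition \ref{finite} if $H\ne1$, we obtain a coherent sheaf $\sE$ which is locally free and faithful near $\xi$. By Lemma \ref{spread}, $\sE\oplus\sE^{\vee}$ has type $(r',1)$ over an open neighbourhood $U\subset\Sigma$ of $\xi$. For $D=\Sigma\setminus U$, the formal stacks $\fZ\by_{\Sigma}D_m$ are closed in $\fX$ and have smaller support, so are algebraisable by induction. Proposition \ref{modify} now shows that $\fZ$ is algebraisable.
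\end{proof}

\subsection{Generic stabilisers}

For applications, we need conditions which can be checked on $\cX_0$.

\begin{lemma}\label{generic}
Let $\sF$ be a coherent sheaf on $\fX$. For a generic point $z$ of $\fX_V$, let $H_z$ be the kernel of the action of its geometric stabiliser on $\sF(z)$. If all the groups $H_z$ are trivial, then so are all the groups $K_x(\sF)$. If $\Q\subset\L$ and all the $H_z$ are finite, then so are all the $K_x(\sF)$.
\end{lemma}
\begin{proof}
We may assume that $\pi_*\O_{\fX}=\O_Y$. Let $x$ lie over $\Spec k\to\hat V$, and write $G=G_x$ and $K=K_x(\sF)$. Extend this point to a flat map $\Spec B\to\hat V$, with $B$ a complete Noetherian local ring with residue field $k$ \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}. Let $\cX$ be the pullback of $\fX_V$. Its generic points lie over generic points of $\fX_V$, and it is coherently complete along its unique closed point $BG$, whose ideal we denote by $\m$. Since $G$ is linearly reductive, every representation $W$ of $G$ lifts to a vector bundle $\tilde W$ on $\cX$, and these bundles are projective.

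Call a coherent sheaf $\sG$ on $\cX$ \emph{fixed} if $K$ acts trivially on $\sG/\m\sG$, and \emph{moving} if $(\sG/\m\sG)^K=0$. Only the zero sheaf is both. The sheaf $\m$ is fixed, because $\m/\m^2$ is an extension of $N_x$ by a trivial representation. Either property therefore passes from $\sG$ to all the sheaves $\m^n\sG/\m^{n+1}\sG$, and hence, by the Artin--Rees lemma, to all subquotients of $\sG$.

Take a generic point $z$ of $\cX$, with reduced closure $\cZ$ and residual gerbe $\iota:\cG_z\to\cX$. The sheaf $\sF$ is fixed. It is a quotient of $\tilde W$ for $W=\sF(x)$, so $\shom(\sF,\O_{\cZ})\subset\tilde W^{\vee}\ten\O_{\cZ}$ is also fixed. The restrictions of these two sheaves to $\cG_z$ are $\iota^*\sF$ and its dual, which are faithful modulo $H_z$. Any coherent sheaf $Q$ on $\cG_z$ with trivial $H_z$-action is thus a subquotient of $\iota^*\sG$ for some fixed sheaf $\sG$. After replacing $\sG$ by a subsheaf, $Q$ is a quotient of $\iota^*\sG$.

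If such a sheaf $Q$ is also a quotient of $\iota^*\sE$, for $\sE$ moving, then $Q=0$. Indeed, the intersection of the images of $\sG$ and $\sE$ in $\iota_*Q$ is both fixed and moving, and it restricts to $Q$ on $\cG_z$. Taking $\sE=\tilde W_1^{\vee}\ten\tilde W_2$, we conclude that
$$
\Hom_K(W_1,W_2)=0\quad\Longrightarrow\quad\Hom_{H_z}(\tilde W_2(z),\tilde W_1(z))=0.
$$
If $K\ne1$, take $W_1$ trivial and $W_2$ irreducible with non-trivial $K$-action, to see that $H_z\ne1$. If $K$ is infinite and $\Q\subset\L$, then $K$ has infinitely many irreducible representations. By Clifford's theorem, $G$ then has infinitely many irreducible representations with no $K$-constituents in common. Hence $H_z$ is infinite.
\end{proof}

\begin{definition}
For a coherent sheaf $\sF$ on a Noetherian stack $\cX$, let $\cX^{\circ}$ be the open substack on which $\sF$ is locally free and the stabilisers act on $\sF$ with finite kernel. Call $(\cX,\sF)$ \emph{non-degenerate} if $\cX^{\circ}$ is schematically dense.
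\end{definition}

Thus $(\cX,0)$ is non-degenerate exactly when the associated points of $\cX$ have finite stabilisers. When $\cX$ and $\sF$ are flat over a base, the formation of $\cX^{\circ}$ commutes with base change, by the fibrewise criterion for flatness.

\begin{corollary}\label{flat}
Let $\fX$ be a formal stack over $Y$, with each $\cX_n$ flat over $\L_n$. Then $\fX$ is algebraisable in each of the following cases:
\begin{enumerate}
\item $\Q\subset\L$, and $(\cX_0,\sF|_{\cX_0})$ is non-degenerate for some $\L$-flat coherent sheaf $\sF$ on $\fX$, for instance $\sF=0$;
\item $\L$ is arbitrary, and the preimage in $\cX_0$ of some open subspace $U_0\subset Y_0$ is a schematically dense algebraic space.
\end{enumerate}
\end{corollary}
\begin{proof}
We first show that an open substack of $\fX_V$ which is schematically dense in the special fibre is dense. Every generic point of $\fX_V$ specialises to the special fibre, since $\pi$ is closed. At a point of the special fibre of a smooth atlas, the ideal of the complement contains an element $g$ which is a non-zero-divisor modulo $\mu$. By flatness, $g$ is a non-zero-divisor in the local ring at that point, which proves the assertion.

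In case (1), apply this to $\fX_V^{\circ}$. In case (2), the fibre of $\fX_V$ over a point of $U_0\by_YV$ is a finite scheme. The tautological faithful bundle on the fundamental stack $\fX_V$ is trivial on that fibre. Since $\pi_*$ is exact and $\pi$ is closed, the trivialisation extends over a neighbourhood in $\hat V$. Hence the stabilisers are trivial over a neighbourhood of $U_0\by_YV$, whose preimage is dense. In both cases, Lemma \ref{generic} and Theorem \ref{main} now apply.
\end{proof}

\subsection{Examples}\label{examples}

Both of the following are flat formal deformations over $\bC[[t]]$, and $Y$ is projective in each. The stacks are gerbes, so $N_x=0$.

\begin{example}
Let $S$ be a projective K3 surface, $Y=S\ten\bC[[t]]$, and $0\ne\alpha\in\H^2(S,\O_S)$. Let $\cX_n$ be the $\bG_m$-gerbe over $Y_n$ with class $\exp(t\alpha)$. A sheaf as in Theorem \ref{main}(b) would have a summand of some weight $w\ne0$ and rank $r>0$. Since the charts are regular, this has a determinant, which is a line bundle of weight $rw$. Restricting it to $\cX_1$ gives $rw\alpha=0$, so $\fX$ is not algebraisable.
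\end{example}

\begin{example}
Let $Y$ be the regular model of the Tate curve, so $Y_0$ is a nodal cubic and $\H^2(Y_0,\O)=0$. As in \cite[X.1.6]{SGA3}, twist $\bG_m^2$ by the connected \'etale $\Z$-torsor on $Y_n$, using a hyperbolic element of $\GL_2(\Z)$. Call the resulting torus $T_n$, and let $\cX_n=BT_n$. For a coherent sheaf on $\fX$, the characters whose eigensheaves have positive rank form a finite monodromy-invariant subset of $\Z^2$. Such a subset is contained in $\{0\}$, so again $\fX$ is not algebraisable.
\end{example}

\section{Derived moduli of Artin stacks}\label{modulisn}

Let $k$ be a field of characteristic $0$. We define moduli functors on simplicial algebras with finitely many non-zero homotopy groups, and extend them to all simplicial algebras by taking limits along Postnikov towers.

\subsection{Stacks over a fixed space}

Let $R$ be a simplicial $k$-algebra almost of finite presentation, and now let $Y$ be a flat proper derived algebraic space over $R$.

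\begin{definition}\label{moddef}
For a simplicial $R$-algebra $A$, let $\cM_Y(A)$ be the $\infty$-groupoid of pairs $(\cX,\sF)$, where $\cX$ is a derived Artin stack over $Y_A$ and $\sF$ is a quasi-coherent complex on $\cX$, both flat over $A$. After base change to $\pi_0A$, we require that
\begin{enumerate}
\item $\cX$ is a finitely presented stack with affine diagonal, and $\sF$ is finitely presented;
\item $\pi:\cX\to Y_{\pi_0A}$ is a good moduli space, i.e.\ $\pi_*$ is exact and $\pi_*\O=\O$;
\item every fibre of $(\cX,\sF)$ over $\Spec\pi_0A$ is non-degenerate.
\end{enumerate}
\end{definition}

\begin{theorem}\label{rep}
The functor $\cM_Y$ is a derived Artin $2$-stack, locally almost of finite presentation over $R$. At a point $(\cX,\sF)$ over a discrete ring $A$, its tangent complex $T(M)$ with coefficients in an $A$-module $M$ fits into an exact triangle
$$
\oR\Hom(\sF,\sF\ten_AM)[1]\to T(M)\to\oR\Hom(\bL_{\cX/Y_A},\O_{\cX}\ten_AM)[1].
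$$
\end{theorem}
\begin{proof}
We use Lurie's representability theorem, in the form given in \cite[\S\S1.5 and 2]{Pri2}. It reduces the assertion to the following conditions.
\begin{enumerate}
\item[(i)] On discrete rings, $\cM_Y$ is a $2$-truncated \'etale sheaf.
\item[(ii)] $\cM_Y$ sends $A\by_BC$ to the homotopy fibre product whenever $A\to B$ is a square-zero extension.
\item[(iii)] For $A$ discrete and finitely generated, the groups $\H^iT(M)$ commute with filtered colimits in $M$ and with \'etale base change, and the modules $\H^iT(A)$ are finite.
\item[(iv)] On discrete rings, $\cM_Y$ preserves filtered colimits.
\item[(v)] $\cM_Y(\L)\simeq\holim_n\cM_Y(\L_n)$ for all complete Noetherian local $\pi_0R$-algebras $\L$.
\end{enumerate}

Condition (i) is \'etale descent for stacks and sheaves.

For arbitrary derived Artin stacks and connective complexes, condition (ii) and the formulae for the tangent complexes are established in \cite[\S\S3--4]{Pri3}. It remains to check that our restrictions are insensitive to nilpotent extensions of $A$. This is standard for flatness and for (1), and is immediate for (3). For (2), exactness of $\pi_*$ amounts to vanishing of higher direct images of quasi-coherent sheaves, and such a sheaf on a thickening is a finite extension of sheaves on the original stack. The map $\O\to\oR\pi_*\O$ is an isomorphism if it is so after derived reduction modulo a nilpotent ideal.

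For (iii), let $P$ be $\sF$ or $\bL_{\cX/Y_A}$, and let $\sG$ be coherent. As in the proof of Lemma \ref{gaga}, $\oR\pi_*\oR\shom(P,\sG\ten_AM)$ is represented locally on $Y_A$ by the tensor product of $M$ with a bounded below complex of finite modules. The assertions follow, since $Y_A$ is proper.

For (iv), write $A$ as a filtered colimit of finitely generated algebras $A_{\lambda}$. Flat finitely presented stacks with affine diagonal, flat finitely presented sheaves and their morphisms all descend to some $A_{\lambda}$. Since we are in characteristic $0$, the property of being a good moduli space also descends, by \cite[Corollary 7.5]{AHR2}. It is then enough to show that the locus of non-degenerate fibres in $\Spec A_{\lambda}$ is open. At each point of a smooth atlas lying in a non-degenerate fibre, the ideal of $\cX\setminus\cX^{\circ}$ contains an element which is a non-zero-divisor on that fibre. Near the point, this element is a non-zero-divisor on all fibres \cite[IV.11.3.7]{EGA}. Openness follows, because $\cX\to\Spec A_{\lambda}$ is closed.

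Finally, the map in (v) is fully faithful by Lemma \ref{gaga}(2). An object of its target is a flat formal stack over $Y_{\L}$ with a flat coherent sheaf, having non-degenerate special fibre. By Corollary \ref{flat} and Lemma \ref{gaga}(2), it is the completion of a pair $(\cX,\sF)$ with $\cX$ good over $Y_{\L}$. Every point of $\cX$ specialises to the special fibre, so $\cX$ and $\sF$ are flat over $\L$ by the local criterion. The map $\O\to\pi_*\O_{\cX}$ is an isomorphism because its completion is. The openness argument above shows that all fibres are non-degenerate. Thus $(\cX,\sF)$ lies in $\cM_Y(\L)$.
\end{proof}

\subsection{Polarised stacks and versal deformations}

\begin{definition}
For a simplicial $k$-algebra $A$, let $\cM(A)$ be the $\infty$-groupoid of data $(Y,L,\cX,\sF)$, where $Y$ is a flat proper derived scheme almost of finite presentation over $A$, $L$ is an ample line bundle on $Y$, and $(\cX,\sF)$ is as in Definition \ref{moddef}. Let $\cM^0\subset\cM$ be the open subfunctor on which $\sF=0$.
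\end{definition}

Good moduli spaces are unique, so the points of $\cM^0$ over a field are the pairs $(\cX,L)$ described in the Introduction. We regard $\cX$ as a stack over $B\bG_m$ by means of $\pi^*L$.

\begin{corollary}\label{polarised}
The functors $\cM$ and $\cM^0$ are derived Artin $2$-stacks, locally almost of finite presentation over $k$. The formal neighbourhood of a $k$-point $(\cX,L)$ of $\cM^0$ is the functor of all derived deformations of $\cX$ together with the line bundle $\pi^*L$. Its tangent complex is $\oR\Hom(\bL_{\cX/B\bG_m},\O_{\cX})[1]$.
\end{corollary}
\begin{proof}
The pairs $(Y,L)$ form a derived Artin stack, locally almost of finite presentation \cite[Example 3.39]{Pri3}. Applying Theorem \ref{rep} over a smooth atlas of this stack gives the first statement.

Forgetting $Y$ gives a map from the formal neighbourhood to the functor of derived deformations of $\cX\to B\bG_m$. Both functors satisfy condition (ii) above, so it suffices to compare tangent complexes. The first is an extension of $\oR\Hom(\bL_{Y/B\bG_m},\O_Y)[1]$ by $\oR\Hom(\bL_{\cX/Y},\O_{\cX})[1]$. By transitivity, the second is an extension of $\oR\Hom(\pi^*\bL_{Y/B\bG_m},\O_{\cX})[1]$ by the same complex. The map between them is an equivalence, since $\oR\pi_*\O_{\cX}=\O_Y$.
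\end{proof}

\begin{remark}
Every reduced stack with projective good moduli space occurs in $\cM$, whatever its generic stabilisers. Indeed, the faithful sheaf constructed in Lemma \ref{gaga}(3) is then generically locally free.
\end{remark}

\begin{corollary}\label{versal}
Let $k$ be algebraically closed. Let $\cX$ be a stack with finite stabilisers at its associated points, having a projective good moduli space $Y$ with $\H^2(Y,\O_Y)=0$. Then $\cX$ is a fibre of a flat family of stacks over a $k$-scheme of finite type, formally versal at every closed point.
\end{corollary}
\begin{proof}
Choose $L$, and take an affine scheme $S$, smooth over the underived truncation of $\cM^0$, whose image contains $(\cX,L)$. By semicontinuity, we may assume that $\H^2(\cX_s,\O)=\H^2(Y_s,\O)$ vanishes for all $s\in S$. By Corollary \ref{polarised}, the family over $S$ is formally versal at each closed point for deformations of the stack together with its line bundle. The obstructions to lifting that line bundle lie in $\H^2(\cX_s,\O)$, so forgetting it is formally smooth.
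\end{proof}

\end{document}
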